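\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\DeclareMathOperator{\srank}{srank}
\newcommand{\Gmax}{\Gamma_{\max}}

\title{A short proof of the gap in the slice rank of $k$-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slice rank of tensor powers is a standard source of exponential bounds in combinatorics. Costa and Dalai found a limit to these bounds: over any field, a $k$-tensor which is not a slice has asymptotic slice rank at least $k/(k-1)^{(k-1)/k}$.

This note gives a short and self-contained proof of their theorem, using only linear algebra and counting. We choose bases in which the downward closure of the support has as few points as possible, and one change of basis then replaces the main part of the original argument. The proof shows that the $n$-th power has slice rank at least $\binom{n}{\lfloor n/k\rfloor}$ for every $n$, which for $k\geq 3$ is optimal within a factor $2k$.
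\end{abstract}

\section{Introduction}

Slice rank was defined by Tao \cite{Tao} in order to recast the polynomial arguments of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. In a typical application, such as the bound of Naslund and Sawin \cite{NS} on sunflower-free families, the size of a combinatorial structure is controlled by the slice rank of the $n$-th power of a fixed tensor. Tao and Sawin \cite{TS} showed how to bound this quantity from below in terms of the maximal points of the support of the tensor.

Costa and Dalai \cite{CD} asked how slowly the slice rank of the powers can grow. Their motivation was the trifference problem, which concerns sets of ternary words of length $n$ in which any three words show three different symbols in some position. They proved that, unless a $k$-tensor is a slice, the rate of growth is at least
\[
\gamma_k:=\frac{k}{(k-1)^{(k-1)/k}}.
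\]
As $\gamma_3\approx 1.89$, the slice rank of the powers of such a $3$-tensor cannot compete with the elementary bound $2(3/2)^n$ for trifferent sets. Further gaps are now known for $k=3$; see \cite{CGZ,GZ}.

We know of two earlier proofs for general $k$ and arbitrary fields. The original one builds bases and orderings for which the bound of Tao and Sawin is non-trivial. It studies the sections of the support under several reorderings, and then makes an extremal choice of both the bases and a section \cite[Lemmas 2--4 and Proposition 4]{CD}. The second, by Christandl, Gesmundo and Zuiddam \cite{CGZ}, goes through a stronger theorem on the subrank. They work over the algebraic closure and show, by an induction involving limits in Grassmannians, that a tensor with no flattening of rank one degenerates to the $W$-tensor. They then invoke the value of the asymptotic subrank of that tensor, which rests on a construction of Coppersmith and Winograd, and treat separately the tensors which factor.

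The proof given here stays within the framework of \cite{TS,CD}, but finds the bases in one step, by minimizing the number of points which lie below the support. It uses no sections, entropy, degenerations or field extensions, and there is no induction on $k$. Section \ref{Section2} contains the whole argument, including a proof of the one result of Tao and Sawin that we need. In Section \ref{Section3} we check how close the resulting bound is to the truth.

\subsection{Notation}

Let $k\geq 2$, let $F$ be any field, and let $V_1,\dots,V_k$ be finite-dimensional vector spaces over $F$. A $k$-tensor is an element of $V_1\otimes\dots\otimes V_k$. Its power $v^{\otimes n}$ is regarded as a $k$-tensor in $V_1^{\otimes n}\otimes\dots\otimes V_k^{\otimes n}$. We write $[1,t]$ for $\{1,\dots,t\}$.

\begin{Definition}
A slice in direction $i$ is the tensor product of a vector $u\in V_i$, placed in the $i$-th factor, with an element of $\bigotimes_{j\neq i}V_j$. The slice rank $\srank(v)$ is the least number of slices, in any directions, whose sum is $v$.
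\end{Definition}

In particular, the zero tensor is a slice. An ordered basis of $V_i$ is a basis $(b_{i,s})_{s\in S_i}$ indexed by a totally ordered set $S_i$. Given ordered bases of all the spaces, we expand
\[
v=\sum_{x\in S}c_x\, b_{1,x_1}\otimes\dots\otimes b_{k,x_k},\qquad S=S_1\times\dots\times S_k,
\]
and call $\Gamma=\{x\in S: c_x\neq 0\}$ the support of $v$. For $x,y\in S$ we write $x\leq y$ if $x_i\leq y_i$ for all $i$, and we denote by $\Gmax$ the set of maximal points of $\Gamma$ in this partial order. The link between $\Gmax$ and the slice rank is the following covering property.

\begin{Lemma}[Tao and Sawin {\cite[Proposition 4]{TS}}]\label{Cover}
For any $k$-tensor $v$ and any ordered bases, there are sets $L_i\subseteq S_i$ with
\[
|L_1|+\dots+|L_k|\leq\srank(v)
\]
such that every $p\in\Gmax$ satisfies $p_i\in L_i$ for at least one $i$.
\end{Lemma}

We will prove the theorem of Costa and Dalai in the following explicit form.

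\begin{Theorem}\label{thm1}
If a $k$-tensor $v$ over any field is not a slice, then for every $n\geq 1$
\[
\srank(v^{\otimes n})\geq\binom{n}{\lfloor n/k\rfloor}.
\]
In particular, $\srank(v^{\otimes n})\geq \gamma_k^{\,n+o(n)}$.
\end{Theorem}

The second assertion is \cite[Theorem 1]{CD}. It follows from the first because, by Stirling's formula, the binomial coefficient has order $\gamma_k^n/\sqrt{n}$ for fixed $k$.

As in \cite{CD}, there are two steps. Proposition \ref{Count} gives the bound whenever no coordinate is constant on $\Gmax$. It is a counting version of \cite[Lemma 1 and Proposition 3]{CD}, combined with the treatment of tensor powers in \cite{TS}, from which we take the lexicographic ordering. Proposition \ref{Bases} says that this condition can always be met. Its statement is equivalent to \cite[Proposition 4]{CD}, and the contribution of this note is its proof. The downward closure used there is Strassen's support with respect to flags (\cite{Strassen}; see also \cite[Section 2]{CVZ}), and the change of basis is a Gaussian elimination, as in \cite[Lemma 4]{CD}.

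\section{Proof of Theorem \ref{thm1}}\label{Section2}

We begin with the covering property.

\begin{proof}[Proof of Lemma \ref{Cover}]
Write $v$ as a sum of $\srank(v)$ slices, and let $U_i\subseteq V_i$ be spanned by the vectors $u$ of the slices in direction $i$. The leading index of a non-zero vector of $V_i$ is the largest index at which it has a non-zero coefficient. Let $L_i$ be the set of leading indices of the non-zero vectors of $U_i$. Vectors with distinct leading indices are independent, so $\sum_i|L_i|\leq\sum_i\dim U_i\leq\srank(v)$.

Suppose that $p\in\Gmax$ has $p_i\notin L_i$ for all $i$. Then $b_{i,p_i}$ is not in the span of $U_i$ and the vectors $b_{i,s}$ with $s<p_i$. Choose a linear form $\varphi_i$ on $V_i$ which vanishes on this span and has $\varphi_i(b_{i,p_i})=1$. The form $\varphi=\varphi_1\otimes\dots\otimes\varphi_k$ vanishes on each of our slices, so $\varphi(v)=0$. But only the points $x\geq p$ contribute to $\varphi(v)$, and the only such point in $\Gamma$ is $p$. Hence $\varphi(v)=c_p\neq0$, a contradiction.
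\end{proof}

Next we apply the lemma to $v^{\otimes n}$ and use the symmetry among its $n$ copies of $v$.

\begin{Proposition}\label{Count}
Suppose that, in some ordered bases, each of the $k$ coordinates takes at least two values on $\Gmax$. Then $\srank(v^{\otimes n})\geq\binom{n}{m}$, where $m=\lfloor n/k\rfloor$.
\end{Proposition}

\begin{proof}
Take two distinct points of $\Gmax$. They are incomparable, so they differ in at least two coordinates. For each coordinate in which they agree, add a point of $\Gmax$ with a different value there. This gives a set $A\subseteq\Gmax$ of at most $k$ points on which no coordinate is constant.

Give $V_i^{\otimes n}$ the product basis, indexed by $S_i^n$ in lexicographic order. The coefficients of $v^{\otimes n}$ are then indexed by $k\times n$ arrays with $i$-th row in $S_i^n$, and the support consists of the arrays whose columns all lie in $\Gamma$. An array $X$ with all columns in $A$ is maximal in this support. Indeed, if $Y>X$, then at the first column where they differ, the column of $Y$ is strictly above that of $X$, and so is not in $\Gamma$.

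Since $|A|m\leq n$, we can fix such an $X$ in which every point of $A$ occurs as a column at least $m$ times. In each row of $X$, two different symbols occur at least $m$ times each. If one of them occurs $\ell$ times, then $m\leq\ell\leq n-m$, so the row has at least $\binom{n}{\ell}\geq\binom{n}{m}$ distinct rearrangements.

Let $L_i\subseteq S_i^n$ be the sets which Lemma \ref{Cover} gives for $v^{\otimes n}$, and permute the columns of $X$ uniformly at random. The resulting array is always maximal, so for some $i$ its $i$-th row lies in $L_i$. As each row is uniformly distributed over its rearrangements, the union bound gives
\[
1\leq\sum_{i=1}^k\frac{|L_i|}{\binom{n}{m}}\leq\frac{\srank(v^{\otimes n})}{\binom{n}{m}}.\qedhere
\]
\end{proof}

It remains to choose the bases.

\begin{Proposition}\label{Bases}
If $v$ is not a slice, then there are ordered bases in which each of the $k$ coordinates takes at least two values on $\Gmax$.
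\end{Proposition}

\begin{proof}
Let $S_i=[1,\dim V_i]$, and choose the bases so that the downward closure of the support,
\[
D=\{x\in S:\ x\leq p\text{ for some }p\in\Gmax\},
\]
has as few points as possible. Suppose that some coordinate, say the first, has the constant value $t$ on $\Gmax$. Then $D=[1,t]\times D'$ for some $D'\subseteq S_2\times\dots\times S_k$. Since $\Gamma\subseteq D$, we can write
\begin{equation}\label{fibres}
v=\sum_{y=(y_2,\dots,y_k)\in D'}u_y\otimes b_{2,y_2}\otimes\dots\otimes b_{k,y_k},
\end{equation}
where every $u_y$ lies in $E=\langle b_{1,1},\dots,b_{1,t}\rangle$. Here $t\geq2$, for otherwise $v$ would be a slice.

Pick $p=(t,z)\in\Gmax$. Then $u_z\neq0$, so we may replace $b_{1,1},\dots,b_{1,t}$ by a basis of $E$ whose \emph{first} vector is $u_z$. By \eqref{fibres}, the new support is still contained in $[1,t]\times D'=D$. Its only point of the form $(s,z)$ is $(1,z)$, so it does not contain $p$. Since $p$ is maximal in $D$, the downward closure of the new support lies in $D\setminus\{p\}$. This contradicts the choice of the bases.
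\end{proof}

Theorem \ref{thm1} follows by applying Proposition \ref{Count} in the bases of Proposition \ref{Bases}.

\section{On the sharpness of the bound}\label{Section3}

The constant $\gamma_k$ is known to be optimal \cite{CD,CGZ}. For $k\geq3$, the same example shows that the explicit bound of Theorem \ref{thm1} loses at most a factor independent of $n$. Let $e_0,e_1$ be a basis of $F^2$ and consider the $W$-tensor
\[
w_k=e_1\otimes e_0\otimes\dots\otimes e_0+e_0\otimes e_1\otimes\dots\otimes e_0+\dots+e_0\otimes\dots\otimes e_0\otimes e_1 .
\]
It is not a slice, because it is symmetric and its components along $e_0$ and $e_1$ in the first factor are linearly independent.

We bound the slice rank of its powers by the usual degree count, as in \cite{NS}. The support of $w_k^{\otimes n}$ consists of the binary $k\times n$ arrays with exactly one $1$ in each column. Each such array has a row with at most $m=\lfloor n/k\rfloor$ ones; choose one. The terms for which the chosen row has a given position and a given content add up to a slice. Moreover, for $1\leq j\leq m$ and $k\geq3$,
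\[
\binom{n}{j-1}\Big/\binom{n}{j}=\frac{j}{n-j+1}\leq\frac{1}{k-1}\leq\frac12 .
\]
Therefore
\[
\srank(w_k^{\otimes n})\leq k\sum_{j=0}^{m}\binom{n}{j}\leq 2k\binom{n}{m}.
\]
Thus, for fixed $k\geq3$ and over every field, the least slice rank of the $n$-th power of a $k$-tensor which is not a slice has order exactly $\gamma_k^n/\sqrt n$. For $k=2$ the slice rank is the matrix rank, and the least value is $2^n$.

Finally, our argument is specific to the slice rank, through Lemma \ref{Cover}. It does not reprove the gaps for the subrank and the partition rank established in \cite{CGZ}.

\end{document}
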